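\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vd}{\boldsymbol{\delta}}
\newcommand{\he}{\hat{\mathbf{e}}}

\title{Turning a Kepler ellipse: the cheapest transfer is symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spacecraft on a Kepler ellipse is to be moved to a copy of that ellipse, rotated in its plane about the attracting center. Time is free, and the cost is the sum of the lengths of the velocity jumps, or {\em impulses}. The classical two-impulse solution, due to D.\,F.~Lawden, is mirror symmetric. Avenda\~no, Mart\'in-Molina, Mart\'in-Morales and Ortigas-Galindo conjectured, on numerical evidence, that nothing is lost by assuming this symmetry.

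We prove the conjecture for all eccentricities and all angles: the cheapest two-impulse transfer is unique and symmetric. We also prove that, with any number of impulses in 3-space, the infimum of the cost is the smaller of Lawden's cost and the cost of escaping to infinity and returning.

Both proofs use the description of Kepler orbits as plane sections of a cone, on which the effect of a small impulse is governed by a linear function.
\end{abstract}

\tableofcontents

\section{Introduction and statement of main results}

An {\em orbit} is a trajectory of $\ddot\vr=-\vr/r^3$ in $\R^3\setminus0$, taken with its velocities but with no preferred origin of time. An {\em impulse} is a jump $\vd$ of the velocity at a fixed position, leading from one orbit to another. A {\em transfer} is a finite chain of orbits joined by impulses, and its {\em cost} is $\sum|\vd_i|$. Intermediate orbits may be of any kind, zero impulses are allowed, and we impose no condition on timing. In particular, a transfer can be read backwards at the same cost.

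Let $\cO_0$ be an ellipse of eccentricity $e\in(0,1)$. Let $\cO_1$ be its image under a rotation of its plane about the origin by an angle $2\beta\in(0,\pi]$. The two ellipses are exchanged by reflection in the {\em mirror}, the line bisecting the angle between their pericenters. We choose units in which their angular momentum is $1$.

\subsection{Two impulses}

A two-impulse transfer from $\cO_0$ to $\cO_1$ is {\em symmetric} if it lies in their plane, and the second impulse and its point of application are the mirror images of the first impulse and its point of application.

\begin{theorem}\label{thm:sym}
For every $e\in(0,1)$ and $\beta\in(0,\pi/2]$ there is exactly one cheapest two-impulse transfer from $\cO_0$ to $\cO_1$, and it is symmetric.
\end{theorem}

This proves the conjecture of \cite{AMMO}. The symmetry of the data only shows that minimizers come in mirror pairs. The problem is not convex, so one cannot conclude by averaging such a pair.

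The optimal transfer has a short description. For $T\ge0$ define $x\in[0,1)$, $N\ge1$ and $\gamma\in[0,\pi/2)$ by
\begin{equation}\label{eq:TxN}
x(2+T^2)=T(1-x^2),\qquad N=1+T^2+xT,\qquad \tan\gamma=T.
\end{equation}

\begin{theorem}\label{thm:formula}
There is a unique pair $(T,s)\in[0,\infty)\times(0,1)$ such that
\begin{equation}\label{eq:Ts}
e\sin(\beta+\gamma)=1-\frac{s^2}{N},\qquad e\cos(\beta+\gamma)=\frac{s(T+sx)}{N}.
\end{equation}
If the rotation is in the sense of the motion, the first impulse of the optimal transfer is applied at true anomaly $\pi/2+\beta+\gamma$. Its transverse component is $s(1-s)/N$ and its radial component is $x$ times that. The cost of the transfer is $2G$, where
\[
G=G(e,\beta):=\frac{s(1-s)\sqrt{1+x^2}}{N}.
\]
\end{theorem}

\subsection{Any number of impulses}

There is another way to turn an ellipse: accelerate at the pericenter almost to escape speed, change the direction of the orbit very far away, and brake on returning. The cost of these {\em bi-parabolic} transfers tends to $2W$, where
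\[
W=W(e):=\sqrt{2(1+e)}-(1+e).
\]

\begin{theorem}\label{thm:all}
The infimum of the cost of transfers from $\cO_0$ to $\cO_1$, with any number of impulses in $\R^3$, is $2\min(G,W)$.
\end{theorem}

Note that Theorem \ref{thm:sym} holds also when $W<G$, where Theorem \ref{thm:all} does not identify the best two-impulse transfer.

\subsection{Sketch of the proofs}

A planar orbit is the projection of a plane section of a cone. The coefficients of the plane are given by the angular momentum $h$ and the eccentricity vector. Let $y$ be the component of the eccentricity vector normal to the mirror. By reflecting its second half, we turn a two-impulse transfer into two impulses applied to $\cO_0$, leading to orbits with {\em the same $h$ and opposite values of $y$}. It is thus enough to prove, for a single impulse, an inequality
\[
|\vd|\ge G+\lambda(h)\,y
\]
with a multiplier depending only on $h$. For accelerating impulses this reduces to showing that a function of one angle has one critical point. Braking impulses are compared with accelerating ones, using the symmetries of the plane section.

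For Theorem \ref{thm:all} we regard $\min(G,W)$ as a function of the orbit and show that no impulse changes it by more than $|\vd|$. The same comparison on the cone does half of this work.

\subsection{Further results}

\begin{enumerate}
\item Two impulses are optimal for all angles if and only if $e\le0.5353\ldots$ See Corollary \ref{cor:thr}.
\item We obtain a lower bound for the cost of transfers between two ellipses in space, not necessarily congruent or coplanar. See Corollary \ref{cor:gen}.
\end{enumerate}

\noindent{\bf Techniques.} The proofs use calculus and the elementary geometry of conics. They do not use the maximum principle or machine computation. One algebraic estimate is postponed to the Appendix.

\section{Wider context: `extremal' vs `optimal' transfers}

The theory of impulsive transfers rests largely on necessary conditions. Chief among them is Lawden's condition on the {\em primer vector} \cite{L2}: this field along the trajectory has length at most $1$, and impulses are applied along it where its length is $1$. Such conditions produce candidates, which must then be compared. Even the number of impulses is unknown in advance, as stressed by Edelbaum \cite{E}.

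The rotation of an ellipse is one of the oldest examples. Lawden \cite{L1} worked out its symmetric two-impulse solution. In \cite{AMMO} the problem was written as a polynomial system and solved under the assumption that the two points of application are symmetric. The remaining, asymmetric, case was examined numerically and never gave the minimum. The authors conjectured that the assumption can be dropped.

For an unrestricted number of impulses, a general picture of time-free coplanar transfers was assembled in the 1960s, notably by Marchal \cite{Ma}; see the book \cite{Me}. As far as we know, it relies on numerical work for the comparison of extremals. The competition between Lawden's transfers and the bi-parabolic ones, with its threshold near $e=0.535$, belongs to that picture.

Our main contribution is therefore Theorem \ref{thm:sym}, of which we know no earlier proof. The formulas of Theorem \ref{thm:formula} parametrize the known symmetric solution in a way suited to our estimates. For Theorem \ref{thm:all} we claim only the proof, which is free of numerical input and covers transfers leaving the plane. Its scheme is the usual verification argument of optimal control.

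\section{A reminder on orbits and impulses}

Consider motion in an oriented plane, with $J$ the rotation by $\pi/2$. At a point $\vr$ put $r=|\vr|$, $\rho=1/r$, $\vn=\vr/r$ and $\vt=J\vn$. The {\em angular momentum} and {\em eccentricity vector} of a velocity $\vv=v_R\vn+v_T\vt$ are
\begin{equation}\label{eq:he}
h=rv_T,\qquad \ve=(hv_T-1)\vn-hv_R\vt .
\end{equation}
Both are constant along orbits, and $\ve\cdot\vr+r=h^2$. Thus the lifted point $(\vr,r)$ moves on a plane section of the cone $r=|\vr|$. This description goes back to Lagrange; see \cite{G}, and \cite{BJ} for the space of orbits as the space of these planes. Dilating lengths by $c^2$ multiplies $h$ by $c$ and divides velocities, hence costs, by $c$.

On an ellipse with $h=1$ and $\ve=e\he$, $|\he|=1$, we have $v_T=\rho=1+\ve\cdot\vn$. We write $u=v_R=-\ve\cdot\vt$. The {\em true anomaly} $f$ is the angle from $\he$ to $\vn$. In terms of the eccentric anomaly $\psi$ and $a=1/(1-e^2)$, the lifted ellipse is
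\begin{equation}\label{eq:lift}
\vr=a(\cos\psi-e)\he+\sqrt a\,\sin\psi\,J\he,\qquad r=a(1-e\cos\psi).
\end{equation}
By \eqref{eq:he}, an impulse $\vd=\delta_R\vn+\delta_T\vt$ leads from it to the orbit with
\begin{equation}\label{eq:imp}
h=1+\delta_T/\rho,\qquad \ve'=h\ve+(h-1)\vn+h(\delta_T\vn-\delta_R\vt).
\end{equation}

Let $\vm$ be a unit vector along the mirror and $\vb=J\vm$. Exchanging $\cO_0$ and $\cO_1$ if necessary, we may assume that $\cO_0$ has $\he=\cos\beta\,\vm-\sin\beta\,\vb$. We use throughout the notation
\[
E=e\sin\beta=-\ve\cdot\vb,\qquad \sigma=\vn\cdot\vb,\qquad \tau=\vt\cdot\vb,\qquad M=(\sigma-E)/\rho,
\]
and $y=\ve'\cdot\vb$. Equation \eqref{eq:imp} gives
\begin{equation}\label{eq:y}
y=-hE+(h-1)\sigma+h(\delta_T\sigma-\delta_R\tau)=-E+\delta_T(M+h\sigma)-h\delta_R\tau .
\end{equation}

\section{The geometry of a single impulse}

\subsection{Linear functions on the cone}

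Consider an ellipse with $h=1$. To a vector $\vB$ in its plane and a number $C$ we associate
\[
P=\vB\cdot\vn,\qquad Q=\frac{P+C}{\rho}=\vB\cdot\vr+Cr,\qquad \vp=J\vB+Q\vt=(P+Q)\vt-(\vB\cdot\vt)\vn .
\]
The field $\vp$ is Lawden's {\em primer}. By \eqref{eq:imp}, the first order effect of an impulse satisfies
\begin{equation}\label{eq:primer}
\vB\cdot d\ve+(C-\vB\cdot\ve)\,dh=\vp\cdot\vd .
\end{equation}
Since $P=\rho Q-C$, we have
\begin{equation}\label{eq:norm}
|\vp|^2=|\vB|^2+2PQ+Q^2=|\vB|^2-C^2+(Q-C)^2+2Q^2/r .
\end{equation}
The function $Q$ is linear in $(\vr,r)$. Its value at the center of the lifted ellipse is $\bar Q=a(C-\vB\cdot\ve)$.

\begin{lemma}\label{lem:cone}
If $\bar Q\ge\max(0,C)$, then $|\vp|$ attains its maximum at a point where $Q\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:lift}, $Q=\bar Q+A\cos(\psi-\psi_0)$ with $A\ge0$ and
\[
Ae\cos\psi_0=a(\vB\cdot\ve-Ce^2)=-\varepsilon,\qquad \varepsilon:=\bar Q-C\ge0 .
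\]
Take a point with $Q<0$. Then $A>0$ and $\psi=\psi_0+\pi\pm\chi$ with $0\le\chi<\pi/2$. At this point $Q=\bar Q-d$, where $d=A\cos\chi>\bar Q$. Put $j=e|\sin\psi_0|$, $l=-e\cos\psi_0=\varepsilon/A$ and
\[
r_\pm=a(1-j\sin\chi\pm l\cos\chi).
\]
These numbers are positive because $j^2+l^2=e^2$. Our point has $r\ge r_-$. One of the two points $\psi_0\pm\chi$ has $r=r_+$ and $Q=\bar Q+d>0$. Now $(\bar Q-d)^2\le d^2\le(\bar Q+d)^2$. So, by \eqref{eq:norm}, passing to the new point increases $|\vp|^2$ by at least
\[
4d\varepsilon+2d^2\Big(\frac1{r_+}-\frac1{r_-}\Big)
=4d\varepsilon\Big(1-\frac{(1-e^2)\cos^2\chi}{(1-j\sin\chi)^2-l^2\cos^2\chi}\Big)
=\frac{4d\varepsilon a^2(\sin\chi-j)^2}{r_+r_-}\ge0.\qedhere
\]
\end{proof}

\subsection{Lawden's impulse}

Equations \eqref{eq:TxN} imply
\begin{equation}\label{eq:id}
T=(N+1)x\ge2x,\qquad x(T+x)=\frac{N-1}{N+1}.
\end{equation}
Squaring and adding Equations \eqref{eq:Ts} gives
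\begin{equation}\label{eq:D}
1-e^2=\frac{s^2D}{N^2},\qquad D:=2N-s^2-(T+sx)^2 .
\end{equation}
For $0\le s\le1$, monotonicity in $s$ shows that
\begin{equation}\label{eq:Dbound}
1+x^2\le 1+T^2-x^2\le D\le 2N-T^2=(N+1)(1+x^2).
\end{equation}

\begin{lemma}\label{lem:exist}
Equations \eqref{eq:Ts} have a solution $(T,s)\in[0,\infty)\times(0,1)$.
\end{lemma}

\begin{proof}
Read \eqref{eq:Ts} as defining $e$ and $\beta+\gamma\in[0,\pi/2]$ in terms of $(T,s)$. We have
\[
\partial_s(s^2D)=2s\big[2N-T^2-3sxT-2s^2(1+x^2)\big].
\]
The bracket decreases strictly in $s$ and equals $(T-2x)(T+x)\ge0$ at $s=1$. Hence, as $s$ goes from $0$ to $1$, $e$ decreases strictly from $1$ to $e_*(T)=(T+x)\sqrt{1+T^2}/N$. Here $e_*(0)=0$ and $e_*(T)\to1$ as $T\to\infty$.

Given $e$, let $T_e$ be the least root of $e_*(T)=e$. Then \eqref{eq:D} defines a continuous function $s(T)$ on $[0,T_e]$, equal to $1$ only at $T_e$. At $T=0$ we get $\beta=\pi/2$. At $T=T_e$ we get $\tan(\beta+\gamma)=(N-1)/(T+x)=T$, so $\beta=0$. Thus every $\beta\in(0,\pi/2]$ occurs for some $T<T_e$.
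\end{proof}

Fix such a solution and define $G$ by it. We call the impulse described in Theorem \ref{thm:formula} {\em Lawden's impulse}. For this impulse
\begin{equation}\label{eq:L}
\rho=\rho_0:=\frac{s^2}{N},\quad u=u_0:=\frac{s(T+sx)}N,\quad \sigma=\cos\gamma,\quad \tau=-\sin\gamma,\quad h=\frac1s .
\end{equation}
By \eqref{eq:he} it leads to $\ve'=-(T+x)(T\vn+\vt)/N$. So $y=0$, and the new orbit is an ellipse, since $1-|\ve'|^2=(1+T^2-x^2)/N^2$. From \eqref{eq:D} and \eqref{eq:Dbound} we also get
\begin{equation}\label{eq:Gsmall}
G^2<1-e^2 .
\end{equation}
Finally, put $\phi=\arctan x$ and define $\kappa$ by either of the equations
\begin{equation}\label{eq:kappa}
\kappa\cos\phi=(N+1)\cos\gamma,\qquad \kappa=(N+1)\cos\gamma\cos\phi+\sin\gamma\sin\phi .
\end{equation}
They are equivalent, and $\kappa\sin\phi=\sin\gamma$, by \eqref{eq:id}. Note that $\kappa\ge(2+T^2)/\sqrt{1+T^2}\ge2$.

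\subsection{The basic inequality}

\begin{proposition}\label{prop:basic}
Define
\[
\lambda(h)=\begin{cases}1/(\kappa h),&h\ge1,\\ G/E,&-1\le h<1,\\ 1/(\kappa(2-h)),&h<-1.\end{cases}
\]
Every planar impulse applied to $\cO_0$ with $|\vd|\le2G$ satisfies $|\vd|\ge G+\lambda(h)y$. Equality holds only for Lawden's impulse.
\end{proposition}

We prepare the proof with a lemma. Let
\[
k=\sqrt{\kappa^2-\tau^2}-\sigma=\sqrt{\kappa^2-1+\sigma^2}-\sigma,
\]
a positive decreasing function of $\sigma$. For a point of $\cO_0$ with direction $\vn$, and $h\ge1$, let
\[
\Phi(\vn,h)=(1-1/h)\sigma-(h-1)k\rho .
\]

\begin{lemma}\label{lem:Phi}
The function $\Phi$ has a unique maximum point, namely the pair $(\vn,h)$ of Lawden's impulse.
\end{lemma}

\begin{proof}
At Lawden's pair $k=N\cos\gamma$ and $\Phi=(1-s)^2\cos\gamma>0$. Also $\Phi\to-\infty$ uniformly as $h\to\infty$. So the maximum is attained, and every maximum point is a critical point with $h>1$ and $\sigma>0$. We show that there is just one such critical point.

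Write $\vn=\cos\theta\,\vb+\sin\theta\,J\vb$ with $|\theta|<\pi/2$, and put $\omega=\beta+\theta$. With primes denoting derivatives in $\theta$,
\[
\sigma=\cos\theta,\quad \rho=1-e\sin\omega,\quad u=-\rho'=e\cos\omega,\quad \xi:=\frac{k'}{k}=\frac{\sin\theta}{\sqrt{\kappa^2-\sin^2\theta}} .
\]
The critical point equations are
\begin{equation}\label{eq:crit}
h^2=\frac{\cos\theta}{k\rho},\qquad h\tan\theta+\xi=\frac u\rho .
\end{equation}
Lawden's pair, for which $\theta=\gamma$ and $\xi=x$, satisfies them by \eqref{eq:L}. The second equation forces $u$ and $\theta$ to have the same sign. If $\beta=\pi/2$, then $u=-e\sin\theta$, so $\theta=0$ and we are done. If $\beta<\pi/2$, it forces $0<\theta<\pi/2-\beta$.

On this interval define $h(\theta)>0$ by the first equation. The second becomes $F_1+F_2=1$, where
\[
F_1=\frac{\sin\theta\,\sqrt\rho}{u\sqrt{k\cos\theta}}>0,\qquad F_2=\frac{\rho\xi}{u}>0 .
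\]
We have $0<\xi<1/\sqrt3$ since $\kappa\ge2$, and $\xi'/\xi\ge\cot\theta$. Since $e<1$, we have $u/\rho<(1+\sin\omega)/\cos\omega$, and therefore
\[
\tan\omega-\frac u{2\rho}>-\frac{\cos\omega}{2(1+\sin\omega)}\ge-\frac{\cot\omega}4\ge-\frac{\cot\theta}4 .
\]
It follows that
\begin{align*}
\frac{F_1'}{F_1}&=\cot\theta+\frac{\tan\theta-\xi}2+\tan\omega-\frac u{2\rho}
>\frac34\cot\theta+\frac12\tan\theta-\frac\xi2>\sqrt{\frac32}-\frac1{2\sqrt3}>0.9,\\
F_2'&=F_2\Big(\frac{\xi'}\xi+\tan\omega\Big)-\xi\ge F_2(\cot\theta+\tan\theta)-\xi>2F_2-0.6 .
\end{align*}
So $(F_1+F_2)'>0$ wherever $F_1+F_2=1$, and this value is taken at most once.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
We shall use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:CS}
\kappa|\vd|\ge|\delta_R\tau|+|\delta_T|\sqrt{\kappa^2-\tau^2}.
\end{equation}

\smallskip\noindent{\em (a) The case $h\ge1$.} Here $\delta_T=(h-1)\rho\ge0$, so \eqref{eq:y} and \eqref{eq:CS} give
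\[
y/h-\kappa|\vd|\le-E+\Phi(\vn,h).
\]
For $h>1$, equality holds exactly when $(\delta_R,\delta_T)$ is a positive multiple of $(-\tau,\sqrt{\kappa^2-\tau^2})$. Lawden's impulse has this property, and it has $y=0$ and $|\vd|=G$. By Lemma \ref{lem:Phi},
\begin{equation}\label{eq:max}
-E+\max\Phi=-\kappa G .
\end{equation}
The inequality and its equality case follow.

\smallskip\noindent{\em (b) The case $-1\le h<1$.} Consider the primer with $\vB=\vb$ and $C=-E$. It has $Q=M$, $\bar Q=0$ and $|\vp|^2=\tau^2+(M+\sigma)^2$. By Lemma \ref{lem:cone}, $K:=\max|\vp|$ is attained at a point with $M\ge0$. There $\sigma=E+\rho M>0$, and so $K\ge1$. The impulse $G\vp/K$ at that point increases the angular momentum, so it has $y>-E+KG$ by \eqref{eq:y}. By (a) it has $y\le0$. Hence
\begin{equation}\label{eq:K}
1\le K<E/G .
\end{equation}

Write $z_-=\max(-z,0)$. We claim that, at all points of $\cO_0$ and for all $|h|\le1$,
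\begin{equation}\label{eq:claim}
h^2\tau^2+(M+h\sigma)_-^2\le K^2 .
\end{equation}
The left side is convex in $h$, so we need only check $h=\pm1$. For $h=1$ the claim is clear. For $h=-1$ it is clear if $M\sigma\ge0$. Otherwise $M<0<\sigma<E$, and the left side equals $1+M^2+2|M|\sigma$. At the point opposite with respect to the center of the ellipse, $M$ is replaced by $|M|$ and $\sigma$ by some $\sigma^*>E$. So $K^2\ge1+M^2+2|M|\sigma^*$, which proves the claim.

Our impulse has $\delta_T<0$. Thus \eqref{eq:y}, \eqref{eq:claim} and \eqref{eq:K} give $y+E\le K|\vd|<(E/G)|\vd|$, as required.

\smallskip\noindent{\em (c) The case $h<-1$.} Put $\tilde h=2-h=|h|+2$. Since $2G\ge|\delta_T|=(\tilde h-1)\rho>2\rho$, Equation \eqref{eq:Gsmall} gives $\rho^2<1-e^2$. In particular $\rho<1$, so $\vn=-\cos\eta\,\he+\sin\eta\,J\he$ with $|\eta|<\pi/2$. Then $\rho=1-e\cos\eta$ and $\sigma=\sin(\beta+\eta)$.

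Mark with a tilde the quantities at the point where $\eta$ is replaced by $|\eta|$. That point has the same $\rho$, and
\[
\tilde\sigma\ge\sigma,\qquad \tilde k\le k,\qquad \tilde\sigma\ge\sin\beta\cos\eta,\qquad \sigma+\tilde\sigma\ge2\sin\beta\cos\eta .
\]
Use \eqref{eq:CS} to bound $|h|\kappa|\vd|$, and $|\vd|\ge|\delta_T|$ to bound $2\kappa|\vd|$. Then \eqref{eq:y} gives
\[
y-\tilde h\kappa|\vd|\le-E+|\delta_T|\big[-M-|h|k-2\kappa\big].
\]
On the other hand, by \eqref{eq:max},
\[
-\tilde h\kappa G\ge\tilde h\big(-E+\Phi(\tilde\vn,\tilde h)\big)=-E+|\delta_T|\big[\tilde M-\tilde h\tilde k\big].
\]
Since $\kappa-\tilde k\ge\tilde\sigma$, the second bracket exceeds the first by
\begin{align*}
M+\tilde M+|h|(k-\tilde k)+2(\kappa-\tilde k)
&\ge2\sin\beta\Big(\frac{\cos\eta-e}\rho+\cos\eta\Big)\\
&=2\sin\beta\,\frac{1-e^2-\rho^2}{e\rho}>0 .
\end{align*}
Hence $y-\tilde h\kappa|\vd|<-\tilde h\kappa G$.
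\end{proof}

\begin{corollary}\label{cor:half}
Lawden's impulse is the unique shortest planar impulse applied to $\cO_0$ with $y=0$.
\end{corollary}

\section{Proofs of Theorems \ref{thm:sym}--\ref{thm:all}}

\paragraph{Proof of Theorems \ref{thm:sym} and \ref{thm:formula}.}
Suppose first that the intermediate orbit of a two-impulse transfer is not in the plane of $\cO_0$. Then both points of application lie on the line where the two planes meet. Rotate the intermediate orbit about this line until its angular momentum vector has the direction of that of $\cO_0$. The two points and the radial velocities are unchanged. At both points the transverse velocity keeps its length and becomes aligned with that of $\cO_0$ or $\cO_1$. So the cost decreases strictly, and we need only consider planar transfers.

Reflection in the mirror, followed by reversal of velocities, preserves $h$, reflects the eccentricity vector and exchanges $\cO_0$ with $\cO_1$. Apply this map to the second impulse of a transfer and read the result backwards. We obtain an impulse $\vd_2$ applied to $\cO_0$, whose vector and point of application are the mirror images of those of the second impulse. If the first impulse $\vd_1$ leads to the values $(h,y)$, then $\vd_2$ leads to $(h,-y)$.

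If the cost is at most $2G$, Proposition \ref{prop:basic} applies to both, and
\[
|\vd_1|+|\vd_2|\ge\big(G+\lambda(h)y\big)+\big(G-\lambda(h)y\big)=2G .
\]
So equality holds, and both $\vd_1$ and $\vd_2$ are Lawden's impulse. Conversely, Lawden's impulse leads to an ellipse fixed by the above map, so together with its mirror image it forms a symmetric transfer of cost $2G$.

The pair $(T,s)$ exists by Lemma \ref{lem:exist}. It is unique by Corollary \ref{cor:half}, since it can be recovered from the impulse by \eqref{eq:L}. \qed

\paragraph{Proof of Theorem \ref{thm:all}.}
The cost $2G$ is attained. To approach $2W$, raise the apocenter to a distance $R$ by an impulse at the pericenter, pass to the circular orbit of radius $R$, and descend to $\cO_1$ in the same way. As $R\to\infty$, the outer two impulses tend to $W$ and the inner two tend to $0$.

For the lower bound we define a function $U$ on all orbits in $\R^3$. Suppose the orbit is an ellipse with angular momentum of length $h>0$ and eccentricity vector $\ve$, and that $\ve\cdot\vb<0$. Write $\ve\cdot\vb=-e\sin\beta$ with $\beta\in(0,\pi/2]$ and put
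\[
U=\frac{\min\big(G(e,\beta),W(e)\big)}{h}.
\]
For all other orbits put $U=0$. We shall prove that {\em at any fixed position, $U$ is a $1$-Lipschitz function of the velocity.}

\smallskip\noindent{\em Step 1: a smooth majorant of $G$.} Fix $(e,\beta)$, together with the direction $\vn$ of the point of application of Lawden's impulse and the direction of that impulse. Keeping these directions and the initial angular momentum $1$, vary $\ve$ in the plane and vary $|\vd|$. By \eqref{eq:y},
\[
\frac yh=\ve\cdot\vb+\frac{\sigma\delta_T}{1+\ve\cdot\vn+\delta_T}+\delta_T\sigma-\delta_R\tau .
\]
At Lawden's impulse, $1+\ve\cdot\vn+\delta_T=s/N$. So the derivative of the right side in $|\vd|$ is $\kappa$, by \eqref{eq:kappa}, and its gradient in $\ve$ is $\vb-N(1/s-1)\cos\gamma\,\vn$. The equation $y=0$ thus defines $|\vd|$ as a smooth function $\bar G(\ve)$. By Corollary \ref{cor:half}, $\bar G\ge G$, with equality at the given point. There
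\begin{equation}\label{eq:B}
-\nabla\bar G=\cos\phi\,\big((1-Z)\vn-x\vt\big),\qquad Z:=\frac N{(N+1)s}.
\end{equation}

\smallskip\noindent{\em Step 2: continuity.} By Step 1, $G$ is upper semicontinuous. It is lower semicontinuous by Corollary \ref{cor:half}, since a limit of impulses with $y=0$ has $y=0$. Moreover, $G<e\sin\beta$ by \eqref{eq:K}, and
\begin{equation}\label{eq:W}
W=\frac{1-e^2}{\sqrt{2(1+e)}+1+e}\le\frac{1-e^2}{2(1+e)},\qquad 1-e^2=h^2\Big(\frac2r-|\vv|^2\Big).
\end{equation}
So, at a fixed position, $U\to0$ at every boundary point of the set $\{U>0\}$. Hence $U$ is continuous in $\vv$.

\smallskip\noindent{\em Step 3: the primer.} Given $(e,\beta)$, let $g=W$ if $W\le G$ there, and $g=\bar G$ otherwise. View $g$ as a function of $\ve$. We claim that the primer with
\[
\vB=-\nabla g,\qquad C=\vB\cdot\ve+g
\]
satisfies $|\vp|\le1$ along the whole ellipse. For $g=\bar G$ this is Proposition \ref{prop:app} of the Appendix.

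For $g=W$, put $w=(2+2e)^{-1/2}\in(1/2,1)$. Then $\vB=(1-w)\he$ and $C=w(2+e)-1$. The function $Q$ is fractional linear in $\cos f$, so it lies between its values at the pericenter and the apocenter. These are $w$ and $w(2w-1)/(2w+1)$. Hence $|\vp|\le|\vB|+|Q|\le1$.

\smallskip\noindent{\em Step 4: impulses in space.} Take a position and velocity with $U>0$, and rescale so that $h=1$. Write the function $g$ of Step 3 as $g(e,\beta)$. For nearby velocities, $U\le\Psi:=g(e,\beta)/h$, with equality at the given one. We show that $|\nabla_{\vv}\Psi|\le1$ there.

In the plane of the orbit form the primer of Step 3, with $\vB=-g_e\he+(g_\beta/e)J\he$. Split it as $\vp=\vp_1+\vp_2$, where
\[
\vp_2=(g_\beta/e)\big((1+r)\sin f\;\vt-\cos f\;\vn\big)
\]
is the primer of the pair $((g_\beta/e)J\he,\,0)$. The transverse component of $\vp_1$ is even in $f$ and its radial component is odd. Therefore $|\vp_1-\vp_2|(f)=|\vp|(-f)$, and $|\vp_1\pm\vp_2|\le1$.

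Let $\mathbf z$ be the unit normal to the plane of the orbit. To first order, an impulse $\delta_N\mathbf z$ rotates the orbit about $\vn$ by the angle $r\delta_N$. It thus preserves $e$ and $h$ and moves $\he$ by $-r\sin f\,\delta_N\,\mathbf z$. If $\beta<\pi/2$, the gradient of $-\beta$ as a function of $\he$ on the unit sphere is a unit vector $c_1J\he+c_2\mathbf z$. By \eqref{eq:primer},
\[
|\nabla_{\vv}\Psi|^2=|\vp_1+c_1\vp_2|^2+(1-c_1^2)(g_\beta\, r\sin f)^2 .
\]
This is convex in $c_1\in[-1,1]$, because $|\vp_2|\ge|g_\beta\,r\sin f|$. So it is at most $\max|\vp_1\pm\vp_2|^2\le1$.

If $\beta=\pi/2$, then $g_\beta=0$. For $g=\bar G$ this follows from \eqref{eq:B}, since then $T=x=0$ and the vector $\vn$ there is $-\he$. As $\beta$ is locally Lipschitz in $\vv$, the function $\Psi$ is still differentiable, with $|\nabla_{\vv}\Psi|=|\vp_1|\le1$.

\smallskip\noindent{\em Conclusion.} Along any line in velocity space, parametrized by length, $U$ is continuous and non-negative, and its upper right derivative is at most $1$ wherever $U>0$. So $U$ is $1$-Lipschitz. Define $U^*$ in the same way using $-\vb$. The sets $\{U>0\}$ and $\{U^*>0\}$ are open and disjoint, so a segment joining them contains a common zero of $U$ and $U^*$. Hence $U-U^*$ is also $1$-Lipschitz in the velocity. It is constant along orbits, and takes the values $\pm\min(G,W)$ on $\cO_0$ and $\cO_1$. Every transfer therefore costs at least $2\min(G,W)$. \qed

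\begin{corollary}\label{cor:thr}
Let $q_0=0.6816\ldots$ be the root in $(0,1)$ of $4q^3-4q^2-5q+4$. The transfer of Theorem \ref{thm:sym} is optimal among all transfers, for every $\beta$, if and only if $e\le1-q_0^2=0.5353\ldots$
\end{corollary}

\begin{proof}
Put $q=\sqrt{1-e}$. For $\beta=\pi/2$ we have $(T,s)=(0,q)$, and Lawden's impulse, of length $q-q^2$, leads to a circle. It has $y=0$ for any mirror, so $\max_\beta G=q-q^2$. The inequality $q-q^2\le W$ reads $2+q-2q^2\le\sqrt{4-2q^2}$, that is, $4q^3-4q^2-5q+4\le0$. This cubic decreases on $(0,1)$.
\end{proof}

\begin{corollary}\label{cor:gen}
Consider two ellipses in $\R^3$ with eccentricities $e_0,e_1>0$ and angular momenta of lengths $h_0,h_1$. Suppose the angle between their pericenter directions is $\beta_0+\beta_1$, with $\beta_0,\beta_1\in(0,\pi/2]$. Then every transfer between them costs at least
\[
\sum_{i=0,1}\frac{\min\big(G(e_i,\beta_i),W(e_i)\big)}{h_i}.
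\]
\end{corollary}

\begin{proof}
Choose $\vb$ with $\he_0\cdot\vb=-\sin\beta_0$ and $\he_1\cdot\vb=\sin\beta_1$, and use $U-U^*$.
\end{proof}

\appendix
\section{Appendix: the primer of Lawden's impulse}

We prove here the estimate used in Step 3 of the proof of Theorem \ref{thm:all}.

\begin{proposition}\label{prop:app}
Let $\vB$ be the vector \eqref{eq:B} and $C=\vB\cdot\ve+G$. If $G<W$, then $|\vp|\le1$ on $\cO_0$.
\end{proposition}

\begin{proof}
Divide $\vB$ and $C$ by $\cos\phi$. By \eqref{eq:norm} we must then prove
\begin{equation}\label{eq:goal}
2PQ+Q^2\le Z(2-Z).
\end{equation}

\smallskip\noindent{\em Reduction to $Q\ge0$.} We have $\vB\cdot\ve=(1-Z)(\rho_0-1)+xu_0$. By \eqref{eq:id} and \eqref{eq:L},
\[
2Z\rho_0-\rho_0-xu_0=\frac{s(1-s)(1+x^2)}N=\frac G{\cos\phi}.
\]
Together with \eqref{eq:D} this gives
\[
C=Z\rho_0+Z-1=\frac{(1-s)(N-s)}{(N+1)s},\qquad \bar Q=\frac{aG}{\cos\phi}=\frac{N(1-s)(1+x^2)}{sD}.
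\]
By \eqref{eq:Dbound}, $\bar Q\ge C>0$. By Lemma \ref{lem:cone} it suffices to prove \eqref{eq:goal} where $Q\ge0$.

\smallskip\noindent{\em The range of $Z$.} Put $\mu=1/(N+1)\in(0,1/2]$ and $\nu=\mu s$. Then
\begin{equation}\label{eq:mu}
Z\rho_0=\nu,\qquad Zu_0=x(1+\nu),\qquad \nu Z=\mu(1-\mu),\qquad x^2=\frac{\mu(1-2\mu)}{1+\mu}.
\end{equation}
We have $1+e\ge2-\rho_0\ge2-1/N$. So \eqref{eq:W}, \eqref{eq:D} and \eqref{eq:Dbound} turn the hypothesis $G<W$ into
\[
Z-(1-\mu)=\frac{N(1-s)}{(N+1)s}<\frac{\sqrt{1+x^2}}{4-2/N}=\frac{(1-\mu)\sqrt{1+x^2}}{4-6\mu}.
\]
Now $\sqrt{1+x^2}\le1+x^2\le(1-\mu)(1+2\mu)$ and $(1-\mu)^2\le1-3\mu/2$. The right side is thus at most $(1+2\mu)/4$, and
\begin{equation}\label{eq:Z}
1-\mu<Z<\frac54-\frac\mu2 .
\end{equation}

\smallskip\noindent{\em A linear inequality.} We shall show that $L:=Z(2-Z)-ZP-Q\ge0$ everywhere. Where $Q\ge0$ this implies \eqref{eq:goal}, because then
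\[
2PQ+Q^2\le(2-Z)(2Q-Q^2/Z)\le Z(2-Z).
\]
Let $X$ and $Y$ be the cosine and sine of half the polar angle, measured from the point of Lawden's impulse. Then
\[
P=1-Z-2Y\big((1-Z)Y+xX\big),\qquad \rho=\rho_0+2Y\big((1-\rho_0)Y-u_0X\big).
\]
Using \eqref{eq:mu} we find $\rho(Q-Z)=2Y\big(\nu xX-(1-\nu)Y\big)$, and then
\[
\rho L=2Y^2\big(a_0X^2+2a_1XY+a_2Y^2\big),
\]
where
\begin{align*}
a_0&=1-\nu Z-2x^2(1+\nu),\\
a_1&=x\big(2Z-1-\nu(2-Z)\big),\\
a_2&=1+2Z(1-Z)-2\nu+\nu Z .
\end{align*}
From \eqref{eq:mu}, \eqref{eq:Z} and $0<\nu<\mu\le1/2$ we obtain
\[
a_0\ge1-3\mu+5\mu^2,\qquad |a_1|\le x\Big(\frac32-\mu\Big),\qquad
a_2\ge\frac38+\frac\mu2-\frac{3\mu^2}2\ge\frac14\Big(\frac32-\mu\Big).
\]
Therefore $a_2>0$ and
\[
a_0-\frac{a_1^2}{a_2}\ge1-3\mu+5\mu^2-(6-4\mu)x^2=\frac{(1-4\mu)^2+\mu^2(2-3\mu)}{1+\mu}>0 .
\]
The quadratic form is positive definite, so $L\ge0$.
\end{proof}

\begin{thebibliography}{9}

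\bibitem{AMMO} M.~Avenda\~no, V.~Mart\'in-Molina, J.~Mart\'in-Morales, J.~Ortigas-Galindo, {\em An algebraic approach to the minimum-cost multi-impulse orbit transfer problem}. J. Guid. Control Dyn. 39 (2016). arXiv:1508.02243.

\bibitem{BJ} G.~Bor, C.~Jackman, {\em Revisiting Kepler: new symmetries of an old problem}. arXiv:2106.02823 (2021).

\bibitem{E} T.\,N.~Edelbaum, {\em How many impulses?} Astronautics and Aeronautics 5 (1967), 64--69.

\bibitem{G} A.~Givental, {\em Kepler's laws and conic sections}. Arnold Math. J. 2 (2016), 139--148.

\bibitem{L1} D.\,F.~Lawden, {\em Impulsive transfer between elliptical orbits}. In: G.~Leitmann (ed.), Optimization Techniques, Academic Press, 1962, 323--351.

\bibitem{L2} D.\,F.~Lawden, {\em Optimal Trajectories for Space Navigation}. Butterworths, 1963.

\bibitem{Ma} C.~Marchal, {\em Transferts optimaux entre orbites elliptiques coplanaires (dur\'ee indiff\'erente)}. Astronautica Acta 11 (1965), 432--445.

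\bibitem{Me} J.-P.~Marec, {\em Optimal Space Trajectories}. Elsevier, 1979.

\end{thebibliography}

\end{document}
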